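# A short proof of the Shephard–Todd–Chevalley theorem for skew-symmetric Poisson algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a finite group act by graded Poisson automorphisms on a polynomial ring with bracket $\{x_i,x_j\}=q_{ij}x_ix_j$. Gaddis, Veerapen and Wang proved that the invariant ring is a Poisson algebra of the same kind if and only if the group is generated by reflections. We give a half-page proof, by showing directly that orbit sums of monomials satisfy the same bracket relations as the monomials. An appendix gives a short proof of the same authors' rigidity theorem.

## 1. Introduction

Let $k$ be a field, let $A=k[x_1,\dots,x_n]$ have its standard grading, and put $V=A_1$. A Poisson bracket on $A$ is *quadratic* if $\{V,V\}\subseteq A_2$. A Poisson algebra is *skew-symmetric* if it is a polynomial ring on generators $y_i$ with $\{y_i,y_j\}\in k\,y_iy_j$ for all $i,j$.

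Throughout, $G$ is a finite group of graded Poisson automorphisms of $A$, and $|G|\neq0$ in $k$. An element $s\in G$ is a *reflection* if $(s-1)V$ is a line. A nonzero vector $u$ on this line is a *root* of $s$. It satisfies $su=\xi u$ with $\xi\neq1$: otherwise $(s-1)^2=0$ on $V$, and $1=s^{|G|}=1+|G|(s-1)$ would force $s=1$.

For $a,b\in\mathbb N^n$ write
$$x^a=x_1^{a_1}\cdots x_n^{a_n},\qquad S_a=\sum_{g\in G}g(x^a).$$

**Theorem 1.** *Suppose that $\{x_i,x_j\}=q_{ij}x_ix_j$ with $q_{ij}\in k$. Then $A^G$ is skew-symmetric if and only if $G$ is generated by reflections. In that case*
$$\{S_a,S_b\}=q(a,b)\,S_aS_b,\qquad\text{where } q(a,b)=\sum_{i,j}q_{ij}a_ib_j,\tag{1}$$
*for all $a,b\in\mathbb N^n$, and $A^G$ is freely generated by $n$ of the $S_a$.*

### Previous work

For $k$ algebraically closed of characteristic zero, the equivalence is the main theorem of Gaddis, Veerapen and Wang [GVW, Theorem 2 = Theorem 3.8]. It is the Poisson analogue of a theorem of Kirkman, Kuzmanovich and Zhang on skew polynomial rings [KKZ2, Theorem 5.5].

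The proof in [GVW] is the only earlier one I know. It has four stages.

1. The root of a reflection is Poisson normal (Lemma 2.2 there).
2. A normal element determines a Poisson derivation, and every monomial in its support determines the same one (Lemmas 1.3 and 3.2, the latter adapted from [FM] and [KKZ2]).
3. The variables are partitioned into blocks, and each reflection is shown to act within one block (Definition 3.6 and Lemma 3.7).
4. The group is factored as a product over the blocks, and the invariants are computed by induction, one factor at a time.

### What is new

We keep stage 1, which we reprove. We replace stages 2–4 by one comparison of coefficients followed by a sum over $G$. The proof needs no associated derivations, analysis of supports, blocks, factorization of $G$ or intermediate invariant rings. It also gives the explicit formula (1), and it works over every field in which $|G|\ne0$.

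### The classical input

We quote one theorem, which [GVW] also quotes. It involves no bracket. It is the case $q=0$ of the equivalence in Theorem 1, so any proof must either quote it or reprove it.

**Classical theorem** (Shephard–Todd, Chevalley, Serre; see [ST], [C], [B, Theorem 7.2.1]). *Let $G\subset GL(V)$ be finite, with $|G|\neq0$ in $k$. Then $A^G$ is a polynomial ring if and only if $G$ is generated by reflections.*

Recall how generators are chosen when $A^G$ is a polynomial ring. It has transcendence degree $n$, so its ideal $\mathfrak m$ of elements without constant term satisfies $\dim\mathfrak m/\mathfrak m^2=n$. Any $n$ homogeneous elements of $\mathfrak m$ that give a basis of $\mathfrak m/\mathfrak m^2$ generate $A^G$, by induction on degree. They are algebraically independent because the transcendence degree is $n$.

## 2. The proof

Call $v\in V$ *normal* if $v$ divides $\{v,w\}$ for every $w\in V$. Graded Poisson automorphisms preserve normality.

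**Lemma 2.** *Let the bracket on $A$ be quadratic.*

*(i) If $v,w\in V$ are normal, then $\{v,w\}\in k\,vw$.*

*(ii) A root $u$ of a reflection $s\in G$ is normal.*

*Proof.* (i) If $v,w$ are linearly dependent, the bracket is zero. Otherwise it is a quadratic form divisible by the coprime linear forms $v$ and $w$.

(ii) Let $w\in V$. Since $sw-w\in ku$ and $\{u,u\}=0$,
$$s\{u,w\}=\{\xi u,sw\}=\xi\{u,w\}.\tag{2}$$
But $s$ acts trivially on $A/uA$, and $\xi\neq1$. Hence $\{u,w\}\in uA$. ∎

*Proof of Theorem 1.* If $A^G$ is skew-symmetric, it is a polynomial ring, so $G$ is generated by reflections by the classical theorem.

Conversely, let $G$ be generated by reflections. The variables are normal, and hence so are their images under $G$. We claim that
$$\{gx_i,x_j\}=q_{ij}\,(gx_i)\,x_j\qquad\text{for all }g\in G.\tag{3}$$
This holds for $g=1$, so it suffices to pass from $g$ to $sg$, where $s$ is a reflection. Put $v=gx_i$. If $sv\in kv$, there is nothing to prove. Otherwise $v$ and $sv$ are linearly independent, and $sv-v$ is a root of $s$. Lemma 2 gives scalars $\alpha,\beta$ with
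$$\{sv,x_j\}=\alpha\,(sv)\,x_j,\qquad \{sv-v,x_j\}=\beta\,(sv-v)\,x_j.$$
Subtracting, using (3) for $g$, and cancelling $x_j$, we get
$$q_{ij}\,v=(\alpha-\beta)\,sv+\beta\,v.$$
Thus $\alpha=\beta=q_{ij}$, which proves (3).

Now let $g,h\in G$. Applying $h$ to (3) for $h^{-1}g$ gives $\{gx_i,hx_j\}=q_{ij}(gx_i)(hx_j)$. By the Leibniz rule,
$$\{g(x^a),h(x^b)\}=q(a,b)\,g(x^a)\,h(x^b).$$
Summing over $g$ and $h$ gives (1).

Finally, $A^G$ is a polynomial ring by the classical theorem. Since $|G|\neq0$ in $k$, the homogeneous elements $S_a$ with $a\neq0$ span $\mathfrak m$. Choose $n$ of them that give a basis of $\mathfrak m/\mathfrak m^2$. They freely generate $A^G$, which is therefore skew-symmetric by (1). ∎

## Appendix. The rigidity theorem

The proof of Theorem 1 is complete. Here we show that Lemma 2 also shortens the proof of the companion result [GVW, Theorem 3]. From now on $k$ is algebraically closed of characteristic zero. Isomorphisms of Poisson algebras need not respect gradings.

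**Theorem 3** (Gaddis–Veerapen–Wang). *Let $A$ be one of the following quadratic Poisson algebras. If $A^G\cong A$ as Poisson algebras, then $G=1$.*

*(a) $A=k[x,y,z]$, with $\{x,y\}=\Omega_z$, $\{y,z\}=\Omega_x$ and $\{z,x\}=\Omega_y$, where subscripts denote partial derivatives and*
$$\Omega=\tfrac{\lambda}{3}(x^3+y^3+z^3)+\mu xyz\neq0.$$

*(b) $A=\mathcal O(M_N)$ for $N\geq2$, with*
$$\{x_{il},x_{jm}\}=\bigl(\operatorname{sgn}(j-i)+\operatorname{sgn}(m-l)\bigr)\,x_{im}x_{jl}.$$

*(c) $A=k[x_1,\dots,x_N,y_1,\dots,y_N,z]$ for $N\ge1$, with $\{x_i,y_j\}=\delta_{ij}z^2$, $\{x_i,x_j\}=\{y_i,y_j\}=0$ and $z$ central.*

*(d) $A=\operatorname{Sym}(\mathfrak g)[z]$, with $\{v,w\}=[v,w]z$ for $v,w\in\mathfrak g$ and $z$ central. Here $\mathfrak g\neq0$ is a finite-dimensional Lie algebra with no one-dimensional ideal.*

The proof in [GVW, §4] determines the reflections of each family and, where there are any, computes the invariant rings. Ma [M] extended (a) to all nonzero cubic potentials by a case analysis. The next proposition avoids such computations in (b)–(d). Its underlying idea, that a linear term in a bracket obstructs an isomorphism with a quadratic algebra, appears in special cases in [GVW, §§4.2–4.3] and [M, Lemma 2.2].

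**Proposition 4.** *Let $A$ be quadratic, and suppose that $A^G$ is isomorphic to a quadratic Poisson algebra. Let $U$ be the span of the roots of the reflections in $G$, and let $W=V^G$. Then $G$ is generated by reflections, $V=U\oplus W$, and $\{W,W\}$ lies in the subalgebra $k[W]$ generated by $W$.*

*Proof.* The ring $A^G$ is polynomial. So $G$ is generated by reflections, and $A^G=k[f_1,\dots,f_n]$ with the $f_i$ homogeneous and algebraically independent.

Averaging over $G$ projects $V$ onto $W$ and kills each root $sv-v$. It induces the identity on $V/U$, since every reflection does. Hence $V=U\oplus W$.

By hypothesis, $A^G$ has a proper ideal $\mathfrak n$ with $\{A^G,A^G\}\subseteq\mathfrak n^2$. For $v,w\in W$, write the quadratic invariant $\{v,w\}$ as
$$\{v,w\}=P+\sum_{\deg f_i=2}c_if_i,$$
where $c_i\in k$ and $P\in k[W]$ is a polynomial in the generators of degree one. Every derivation maps $\mathfrak n^2$ into $\mathfrak n$. Applying $\partial/\partial f_i$ gives $c_i\in\mathfrak n$, so $c_i=0$. ∎

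*Proof of Theorem 3.* Suppose that $A^G\cong A$ and $G\neq1$. Then Proposition 4 applies, and $U\neq0$. Dividing (2) by $su=\xi u$ shows that
$$\text{a reflection with root $u$ fixes }\{u,w\}/u\text{ for every }w\in V.\tag{4}$$

**Cases (c) and (d).** Here $z$ is central and divides every bracket. Suppose that some root $u$ lies outside $kz$. By Lemma 2(ii), $\{u,V\}\subseteq k\,uz$.

In (c) we also have $\{u,V\}\subseteq kz^2$, so $u$ is central. This is impossible for $u\notin kz$. In (d), write $u=v+cz$ with $0\ne v\in\mathfrak g$. Then $[v,\mathfrak g]\subseteq ku\cap\mathfrak g\subseteq kv$, contrary to hypothesis.

Thus $U=kz$, and $\{W,W\}\subseteq k[W]\cap zA=0$. As $V=kz\oplus W$, the bracket vanishes identically. This is false in (c). In (d) it makes every line in $\mathfrak g$ an ideal, again a contradiction.

**Case (b).** Suppose that a variable $x_{il}$ other than $x_{1N},x_{N1}$ occurs in a root $u$. We can choose $(j,m)$ with $(j-i)(m-l)>0$. Then $\{u,x_{jm}\}\neq0$, because the monomial $x_{im}x_{jl}$ arises from the term $x_{il}$ of $u$ and from no other. This bracket involves only variables in row $j$ or column $m$, so it does not involve $x_{il}$. It is therefore not divisible by $u$, contradicting Lemma 2(ii).

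Hence $U\subseteq kx_{1N}+kx_{N1}$, and every root $u$ satisfies
$$\{u,x_{11}\}=-ux_{11},\qquad \{u,x_{NN}\}=ux_{NN}.$$
By (4), $x_{11},x_{NN}\in W$. So $2x_{1N}x_{N1}=\{x_{11},x_{NN}\}\in k[W]$. Divisors of a nonzero element of $k[W]$ lie in $k[W]$, so $x_{1N},x_{N1}\in W$. Thus $U\subseteq W$, a contradiction.

**Case (a).** The bracket is $\{f,h\}=\det\partial(\Omega,f,h)/\partial(x,y,z)$. It keeps this form in any linear coordinates, up to a nonzero scalar. Every nonzero normal linear form divides $\Omega$. Indeed, taking it as the coordinate $z$, we see that it divides $\Omega_x$ and $\Omega_y$, and hence $3\Omega=x\Omega_x+y\Omega_y+z\Omega_z$.

Since a root exists, the projective cubic $\Omega=0$ is reducible, hence singular. If $\lambda\neq0$, a singular point satisfies
$$\lambda x^2=-\mu yz,\qquad \lambda y^2=-\mu zx,\qquad \lambda z^2=-\mu xy.$$
If one coordinate vanished, all would. Multiplying the three equations therefore gives $\mu=-\omega\lambda$ with $\omega^3=1$, and then
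$$\Omega=\tfrac{\lambda}{3}\prod_{\zeta^3=1}(\omega x+\zeta y+\zeta^2z).$$
So, whether or not $\lambda=0$, the cubic $\Omega$ is a product of three independent linear forms. Taking these as coordinates, we have
$$\{x,y\}=\rho xy,\qquad\{y,z\}=\rho yz,\qquad\{z,x\}=\rho zx,\qquad\rho\neq0,$$
and every normal linear form is a multiple of a variable.

By (4), each reflection scales one variable and fixes the other two. Hence $A^G=k[X,Y,Z]$, where $X=x^a$, $Y=y^b$, $Z=z^c$ for positive integers $a,b,c$ with $abc=|G|$. The brackets are
$$\{X,Y\}=ab\rho XY,\qquad\{Y,Z\}=bc\rho YZ,\qquad\{Z,X\}=ca\rho ZX.\tag{5}$$

Let $\phi:A^G\to A$ be a Poisson isomorphism, and let $\mathfrak p$ be the maximal ideal $(\phi X,\phi Y,\phi Z)$. By (5), $\mathfrak p^2$ contains all brackets, and hence $xy,yz,zx$. Differentiating gives $\mathfrak p=(x,y,z)$. So $\phi X,\phi Y,\phi Z$ have no constant terms, and their linear parts form a basis of $V$.

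Comparing terms of degree two shows that these linear parts satisfy (5). They are therefore normal, so they equal $x,y,z$ up to order and scalars. This forces $ab\rho=\pm\rho$ and $bc\rho=\pm\rho$. Thus $a=b=c=1$, contradicting $G\neq1$. ∎
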